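\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,tikz,fullpage}
\usetikzlibrary{arrows}

\newcommand{\Pone}{\ensuremath{\mathcal{P}_1}}
\newcommand{\Ptwo}{\ensuremath{\mathcal{P}_2}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\renewcommand{\arraystretch}{1.2}

\title{Short Proofs for Multi-Dimension Total-Payoff and Window Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We revisit games on graphs whose edges carry integer vectors. Chatterjee, Doyen,
Randour and Raskin proved that total-payoff games are undecidable in five
dimensions, and that multi-dimension bounded window games have no primitive
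recursive algorithm. We derive both theorems from one small arena, assuming only
that halting is undecidable for two-counter machines. The shorter proofs give
more: both problems are undecidable in three dimensions. For fixed windows, a
single reduction gives the lower bounds on complexity and on memory, and shows
that the problem is EXPTIME-complete already for polynomial window sizes.
\end{abstract}

\section{Introduction}

\noindent\textbf{Total-payoff games.}
Two players move a token along the edges of a finite graph and add up the weight
vectors they meet. Player~1 wants every coordinate of the sum to be at least a
given threshold in the limit. The leading theorem of Chatterjee, Doyen, Randour
and Raskin~\cite[Thm.~1]{CDRR} says that the winner of such a game cannot be
decided, even with five dimensions. This theorem is our main target.

\smallskip\noindent\textbf{Window objectives.}
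The same paper introduces objectives in which every loss must be made up within a
limited number of steps. The limit is either part of the input (\emph{fixed}
window) or only required to exist (\emph{bounded} window). In several dimensions,
the fixed problem is EXPTIME-complete~\cite[Thm.~4]{CDRR} and the bounded problem
is non-primitive recursive hard~\cite[Thm.~5]{CDRR}. The authors ask whether the
bounded problem is decidable, and what the exact complexity is for windows of
polynomial size.

\smallskip\noindent\textbf{Our contributions.}
We reprove these three theorems, each in a stronger form (Table~\ref{tab}), and
use no result of~\cite{CDRR}. We do not treat the one-dimension results of that
paper, nor its additional lemma on fixed windows in two dimensions.

\begin{enumerate}
\item \emph{Total-payoff.} As in~\cite{CDRR}, player~1 simulates a two-counter
machine under the supervision of player~2. The original game has two dimensions
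per counter, a fifth that counts steps, and separate punishments for wrong
decrements and wrong zero tests. It also needs a machine that empties its
counters. We keep only the two counters and the opposite of their sum.
Decrements, zero tests and halting are then all checked by one question: can
player~1 bring the counters down to zero?

\item \emph{Bounded window.} The original proof simulates a reset net, with one
dimension per place, three control dimensions and two alternating copies of the
simulation. It then invokes the non-primitive recursive lower bound for reset
nets. We need none of this. Adding six states to the arena used for total-payoff
proves undecidability.

\item \emph{Fixed window.} The original proof simulates alternating machines with
exponential windows, and turns to generalized reachability games for polynomial
windows and for memory. On a circular tape, every cell is revisited after the
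same polynomial delay, so one reduction does all of this.
\end{enumerate}
The last two items answer the two questions above. We know of no earlier answer;
the first question is also recorded as open in~\cite{BHR}.

\begin{table}[tb]
\centering\small
\begin{tabular}{|l||c|c|}
\hline
~Problem~ & ~Result of~\cite{CDRR}~ & ~This paper~\\
\hline\hline
~total-payoff (inf.\ and sup.)~ & ~undecidable, 5 dimensions~ &
~undecidable, \textbf{3 dimensions} (Thm.~\ref{thm:tp})~\\
\hline
~bounded window~ & ~non-primitive recursive hard~ &
~\textbf{undecidable, 3 dimensions} (Thm.~\ref{thm:bnd})~\\
\hline
~fixed arbitrary window~ & EXPTIME-complete &
EXPTIME-complete (Thm.~\ref{thm:fix})\\
\hline
~fixed polynomial window~ & PSPACE-hard &
\textbf{EXPTIME-complete} (Thm.~\ref{thm:fix})\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Deciding the winner in multi-dimension games. Improvements are in bold.}
\label{tab}
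\end{table}

\smallskip\noindent\textbf{Related work.}
Checking a move by asking a player to empty the counters is a device from counter
reachability games. Our drains are the checking states of
Reichert~\cite{Reichert}, who builds on Br\'azdil, Jan\v{c}ar and
Ku\v{c}era~\cite{BJK}. A third dimension that balances the other two was used by
Bouyer et al.~\cite[Thm.~21]{BHMRZ} to reduce robot games to average-energy games.
Section~\ref{sec:tp} combines these two ideas in a direct reduction, in which the
third dimension also replaces the step counter.

For bounded windows, we restart a faulty simulation and argue that a bounded play
has finitely many faults. This principle comes from the undecidability proofs for
reset nets and lossy counter machines of Dufourd, Finkel and
Schnoebelen~\cite{DFS} and Mayr~\cite{Mayr}. From~\cite{CDRR} we take the growing
delays used by player~2, the encoding of tape symbols by open windows, and the
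argument for Lemma~\ref{lem:upper}. Under partial observation, Hunter, P\'erez and
Raskin~\cite{HPR} proved undecidability for bounded windows and EXPTIME-hardness
for short fixed windows. All our games have perfect information.

\section{Preliminaries}

\noindent\textbf{Games.}
A game of dimension $k$ is a finite directed graph without dead ends, with an
initial state and a weight in $\Z^k$ on each edge. Each state belongs to one of the
players \Pone{} and \Ptwo, who chooses the next edge there. A \emph{play} is an
infinite path from the initial state. Its \emph{position} $p$ is the moment after
$p$ edges, and $x(p)\in\Z^k$ is the sum of their weights. Strategies may depend on
the whole history. The \emph{memory} of a strategy is the least number of states
of a Moore machine that implements it. Each of our decision problems asks whether
\Pone{} has a strategy all of whose plays satisfy a given objective.

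We allow parallel edges. To remove them, split every edge in two and give the
second half weight zero. This preserves all the objectives below, with window
sizes doubled.

\smallskip\noindent\textbf{Total-payoff.}
For a threshold $v\in\mathbb{Q}^k$, the \emph{infimum total-payoff} objective
requires $\liminf_p x_i(p)\ge v_i$ in every dimension $i$. The \emph{supremum}
objective has $\limsup$ instead.

\smallskip\noindent\textbf{Two-counter machines.}
A machine $\M$ has finitely many control states, including an initial state $q_0$
and a halting state. Its transitions have the form $(q,\mathsf{op},q')$, where
$\mathsf{op}$ is $\inc_i$, $\dec_i$ or $\zero_i$ with $i\in\{1,2\}$. These
operations have \emph{effects} $e_i$, $-e_i$ and $0$, where $e_1,e_2$ are the unit
vectors of $\Z^2$. The halting state has no transition. Every other state has
either one transition $\inc_i$, or two transitions $\dec_i$ and $\zero_i$ for the
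same $i$. At counter values $c\in\N^2$, an increment is always \emph{legal},
$\dec_i$ is legal if $c_i>0$, and $\zero_i$ is legal if $c_i=0$. The \emph{run} of
$\M$ is the unique maximal sequence of legal transitions from $q_0$ with $c=0$. It
is undecidable whether the run reaches the halting state~\cite{Minsky}.

\section{Total-Payoff Objectives}
\label{sec:tp}

For $u\in\Z^2$, let $\varphi(u)=(u_1,u_2,-u_1-u_2)$. The three coordinates add up
to zero, so
\begin{equation}
\label{eq:key}
\varphi(u)\ge(0,0,0)\quad\Longleftrightarrow\quad u=0.
\end{equation}

\noindent\textbf{The arena.}
We turn $\M$ into a graph with initial state $q_0$ and edges labeled by effects.
The transitions of $\M$ are the states of \Ptwo. The states of \Pone{} are the
control states and three \emph{drains} $D_0,D_1,D_2$, where $D_0$ is the halting
state.
\begin{itemize}
\item A transition $t=(q,\mathsf{op},q')$ gives an edge $q\to t$ with the effect of
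$\mathsf{op}$, and edges $t\to q'$ and $t\to D_r$ with effect~$0$. Here $r=i$ if
$\mathsf{op}=\zero_i$, and $r=0$ otherwise. Taking the edge $t\to D_r$ is a
\emph{challenge}.
\item The drain $D_r$ has a self-loop of effect $-e_j$ for each
$j\in\{1,2\}\setminus\{r\}$.
\end{itemize}
We write $c\in\Z^2$ for the sum of the effects seen so far, and $c(p)$ for its
value at position $p$.

\begin{theorem}
\label{thm:tp}
For every $k\ge3$, infimum and supremum total-payoff games of dimension $k$ are
undecidable, even with weights in $\{-1,0,1\}$.
\end{theorem}

\begin{proof}
Give each edge of effect $u$ the weight $\varphi(u)$. From each drain, add an
\emph{exit} of weight $v=(0,0,1)$ to a sink with a zero self-loop
(Fig.~\ref{fig}, left). The threshold is $v$. After an exit the sum stays at
$\varphi(c)+v$. By~\eqref{eq:key}, a play that exits is therefore winning, for
either objective, if and only if $c=0$.

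If $\M$ halts, \Pone{} follows the run. With or without a challenge, the play
reaches a drain $D_r$ with $c\in\N^2$, and with $c_r=0$ if $r\ne0$. He lowers $c$
to $0$, exits and wins.

If $\M$ does not halt, \Ptwo{} challenges exactly at the first illegal transition.
If there is none, the play follows the run forever, and the third sum $-c_1-c_2$
never exceeds $0$. Otherwise the play enters either $D_0$ with some $c_i=-1$, or
some $D_i$, $i\neq0$, with $c_i>0$. No sequence of loops brings this $c_i$ to $0$,
so exiting loses. Looping forever sends $c_1$ or $c_2$ to $-\infty$. In every case
\Pone{} loses both objectives.

For $k>3$, pad the weights and the threshold with zeros.
\end{proof}

The case $k=5$ is~\cite[Thm.~1]{CDRR}. An initial edge of weight $-v$ makes the
threshold zero.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[->,>=stealth',shorten >=1pt,font=\small,
  one/.style={draw,circle,minimum size=8mm,inner sep=0pt},
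  two/.style={draw,rectangle,minimum size=7mm}]
\node[one] (q) at (0,0) {$q$};
\node[two] (t) at (1.5,0) {$t$};
\node[one] (qq) at (1.5,-1.4) {$q'$};
\node[one] (d) at (3,0) {$D_r$};
\node[one] (s) at (4.8,0) {sink};
\path (q) edge node[above] {$\mathsf{op}$} (t)
      (t) edge (qq) (t) edge (d)
      (d) edge[loop above] node {$-e_j$} (d)
      (d) edge node[above] {exit} (s)
      (s) edge[loop above] (s);
\begin{scope}[xshift=7cm]
\node[one] (a) at (0,0) {$q$};
\node[two] (b) at (1.5,0) {$t$};
\node[one] (aa) at (1.5,-1.4) {$q'$};
\node[one] (u) at (3,0) {$U_r$};
\node[one] (dd) at (4.5,0) {$D_r$};
\node[two] (r) at (6,0) {$R_r$};
\node[one] (i) at (7.5,0) {$q_0$};
\path (a) edge node[above] {$\mathsf{op}$} (b)
      (b) edge (aa) (b) edge (u)
      (u) edge[loop above] node {$+e_j$} (u)
      (u) edge (dd)
      (dd) edge[loop above] node {$-e_j$} (dd)
      (dd) edge (r) (r) edge[bend left=45] (u) (r) edge (i);
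\end{scope}
\end{tikzpicture}
\caption{A challenge in the total-payoff game (left) and in the bounded window game
(right). Circles belong to $\mathcal{P}_1$. There is one labeled loop for each
counter $j\ne r$.}
\label{fig}
\end{figure}

\section{Window Mean-Payoff Objectives}

We recall the objectives in Sec.~\ref{sec:def}. Section~\ref{sec:bnd} reuses the
arena above for bounded windows, and Sec.~\ref{sec:fix} deals with fixed windows.
Section~\ref{sec:dir} covers the direct variants.

\subsection{Definition}
\label{sec:def}

As usual, the threshold is zero, which is achieved by scaling and shifting the
weights. The \emph{window} at position $p$ in dimension $i$ \emph{closes within
$l$ steps} if $x_i(p')\ge x_i(p)$ for some $p'$ with $p<p'\le p+l$. The \emph{fixed
window} objective of size $l$ requires that, from some position on, all windows in
all dimensions close within $l$ steps. A play satisfies the \emph{bounded window}
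objective if it satisfies the fixed one for some $l$, which may depend on the
play. The \emph{direct} variants impose the condition from position~$0$.

\subsection{Bounded window}
\label{sec:bnd}

\noindent\textbf{The game.}
Prefix $\M$ with two new control states whose only transitions are $\zero_1$ and
then $\zero_2$, and let $q_0$ be the first of them. This only adds two steps to
the run. In the arena of this machine, place each drain $D_r$ between two new
states (Fig.~\ref{fig}, right).
\begin{itemize}
\item The edges from transitions to $D_r$ now lead to a state $U_r$ of \Pone. It
has a self-loop of effect $+e_j$ for each $j\in\{1,2\}\setminus\{r\}$, and an edge
of effect $0$ to $D_r$.
\item From $D_r$, an edge leads to a state $R_r$ of \Ptwo, who may \emph{repeat}
(go to $U_r$) or \emph{restart} (go to $q_0$). These three edges have effect $0$.
\end{itemize}
An edge of effect $u$ has weight $-\varphi(u)$, so that $x=(-c_1,\,-c_2,\,c_1+c_2)$.

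After challenging a test $\zero_i$, player \Ptwo{} can freeze $c_i$ for as long as
he likes by repeating. If the test was wrong, a window stays open in the meantime.
If it was right, \Pone{} closes all windows by moving the other counter up and
down.

\begin{lemma}
\label{lem:halt}
If $\M$ halts, then \Pone{} wins the direct fixed window objective for some size.
\end{lemma}

\begin{proof}
Let the run have $N$ transitions, and let $B$ be the largest value of $c_1+c_2$
along it. From every visit to $q_0$, player \Pone{} follows the run. On entering
$U_r$ he makes a \emph{sweep}: he raises a counter until $c_1+c_2=B$, lowers $c$ to
$0$ in $D_r$, and moves to $R_r$. This is possible because $c_r=0$ on entry
whenever $r\ne0$. In particular, every restart has $c=0$.

Throughout the play $x\le(0,0,B)$, and every sweep attains each of these three
bounds. So every window is closed by the end of the next complete sweep. A sweep
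has at most $2B+2$ edges, and at most $2N+1$ edges precede the first sweep or
separate two consecutive ones. Hence all windows close within $4B+2N+5$ steps.
\end{proof}

Windows only see differences of counter values, so \Pone{} might try to use some
other level as zero. Player \Ptwo{} therefore keeps track of the level that
\Pone{} is using, and challenges whenever it moves.

\begin{lemma}
\label{lem:unb}
If the counters are unbounded along the run of $\M$, then \Ptwo{} has a strategy
under which no play satisfies the bounded window objective.
\end{lemma}

\begin{proof}
Player \Ptwo{} maintains a vector $z\in\Z^2$, initially $0$. A \emph{fault} is a
transition $\zero_i$ taken with $c_i\ne z_i$, or a transition $\dec_i$ that results
in $c_i<z_i$. At the $n$-th fault he sets $z_i:=c_i$, challenges, repeats $n$
times, and restarts. He makes no other challenge, and restarts at any other visit
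to $R_0$. Every fault changes $z$, and only a test $\zero_i$ can increase $z_i$.

Suppose that in some resulting play, all windows from position $p_0$ on close
within $l$ steps.

\smallskip\noindent\emph{The vector $c$ is bounded.}
Fix a dimension $i$. Going from each window to its closing position, starting at
$p_0$, we find positions at most $l$ apart at which $x_i\ge x_i(p_0)$. So $x_i$ is
bounded below. As $x_1+x_2+x_3=0$, all three sums are bounded, and so is $c$. It
follows that $z$ is bounded, and that \Pone{} never loops forever in a state $U_r$
or $D_r$.

\smallskip\noindent\emph{There are finitely many faults.}
Otherwise, as $z$ is bounded, some $z_i$ increases infinitely often. Choose such an
increase, at the $n$-th fault and at position $p$, so late that $n\ge l$ and that
the previous change of $z_i$ took place at a position $p'\ge p_0$. Then
$c_i(p')<c_i(p)$. Let $p''\geq p'$ be the last position before $p$ with
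$c_i(p'')<c_i(p)$. The value $c_i$ exceeds $c_i(p'')$ at all positions from $p''+1$
to $p$. The fault is a test $\zero_i$, so $c_i$ is then frozen for at least $n$
steps. Thus the window at $p''$ in dimension $i$ does not close within $l$ steps,
contrary to our assumption.

\smallskip
After the last fault, or at the outset if there is none, the play visits $q_0$. The
two opening tests are not faults, so $c=z$ there. From then on $z$ is constant,
\Ptwo{} never challenges, and every transition is legal for the counter values
$c-z$. Hence $c-z$ follows the run of $\M$ and is unbounded, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:bnd}
For every $k\ge3$, bounded window games of dimension $k$ are undecidable, even with
weights in $\{-1,0,1\}$.
\end{theorem}

\begin{proof}
By padding, it suffices to treat $k=3$. An algorithm for the game above would
decide whether $\M$ halts. If \Pone{} does not win, then $\M$ does not halt, by
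Lemma~\ref{lem:halt}. If he wins, then the run has finitely many configurations, by
Lemma~\ref{lem:unb}, and we simulate it until it halts or repeats one.
\end{proof}

\begin{remark}
In particular no primitive recursive algorithm exists, which
is~\cite[Thm.~5]{CDRR}. Hardness also holds under many-one reductions. Give $\M$ a
third counter that counts steps, and return to two counters by Minsky's
simulation~\cite{Minsky}, which stores $(a,b,d)$ as $2^a3^b5^d$. The new machine
halts if $\M$ does, and has unbounded counters otherwise. So \Pone{} wins its game
if and only if $\M$ halts.
\end{remark}

\subsection{Fixed window}
\label{sec:fix}

\noindent\textbf{Algorithm.}
It is enough to watch one window per dimension. We use the fact that co-B\"uchi
games, in which \Pone{} must visit a given set of states finitely often, are
solvable in polynomial time, with a memoryless strategy for the winner~\cite{GTW}.

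\begin{lemma}
\label{lem:upper}
Fixed window games can be solved in exponential time, and exponential memory
suffices for the winner.
\end{lemma}

\begin{proof}
In each dimension, record the length and the sum of one window, beginning with the
window at position $0$. When it closes, switch to the window at the current
position. If it is still open after $l$ steps, raise an alarm and switch likewise.
Infinitely many alarms violate the objective. Conversely, if the window at $p$
first closes at $p'$, then $x_i(p'')\le x_i(p)\le x_i(p')$ for $p\le p''<p'$, so
the skipped windows are also closed by $p'$. Thus the objective holds exactly when
there are finitely many alarms. This is a co-B\"uchi game with
$O(|S|\,(l(lW+1))^k)$ states, where $S$ is the state set and $W$ the largest
absolute weight.
\end{proof}

\noindent\textbf{Lower bounds.}
A \emph{circular machine} $\T$ is an alternating Turing machine whose $m$ cells form
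a circle and whose head advances by one cell at every step. We require that it
ignores the symbols read during its first turn, that every non-final state has a
move for every symbol, and that every computation ends in a final state, which is
accepting or rejecting.

Every language in EXPTIME is decided by an alternating polynomial-space machine all
of whose computations halt~\cite{CKS}. Acceptance for circular machines, with $m$
in unary, is therefore EXPTIME-hard. Indeed, the first turn can write the input,
and a left move can be simulated by marking the current cell and making a full
turn that shifts the tape contents forward by one cell.

The game $G(\T)$ has a dimension $(j,a)$ for each cell $j\in\Z/m\Z$ and each symbol
$a$. It starts in $\langle q_0,0\rangle$, and a step of $\T$ takes three edges. All
weights not mentioned are zero.
\begin{enumerate}
\item In $\langle q,j\rangle$, player \Ptwo{} either moves to
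$\langle q,j,?\rangle$ or \emph{restarts}, going to $\langle q_0,0\rangle$ with
weight $+1$ in all dimensions. If $q$ is accepting, he must restart. If $q$ is
rejecting, the only edge is a self-loop of weight $-1$ in all dimensions.
\item In $\langle q,j,?\rangle$, player \Pone{} names a symbol $a$ and moves to
$\langle q,j,a\rangle$, with weight $+1$ in dimension $(j,a)$.
\item In $\langle q,j,a\rangle$, a move of $\T$ on $(q,a)$ is chosen, by \Pone{} if
$q$ is existential and by \Ptwo{} otherwise. If it writes $b$ and enters $q'$, the
edge leads to $\langle q',j+1\rangle$, with weight $-1$ in dimension $(j,b)$.
\end{enumerate}

\begin{lemma}
\label{lem:circ}
If $\T$ accepts, then \Pone{} wins the direct fixed window objective of size $3m$ in
$G(\T)$. Otherwise \Ptwo{} defeats the fixed window objective of size $3m$.
\end{lemma}

\begin{proof}
Restarts divide a play into \emph{rounds}. Say that \Pone{} \emph{lies} if, after
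the first turn of a round, he names a symbol other than the one last written in
the current cell. Up to its first lie, a round follows a computation of $\T$.
Writing $b$ in cell $j$ opens a window in dimension $(j,b)$. Unless a restart or a
rejection comes first, the next edge that can affect this dimension is the
$3m$-th edge of the window, on which \Pone{} names the content of cell $j$. It
closes the window if and only if he does not lie.

If $\T$ accepts, \Pone{} follows an accepting strategy in each round and never lies.
No rejecting state is reached, so only writing opens windows. Each is closed in
time by a naming or by a restart.

Otherwise \Ptwo{} follows a rejecting strategy in each round, and restarts only
after a lie, as soon as he can. Either the play reaches a rejecting state, where
no window closes, or it contains infinitely many lies.
\end{proof}

The same game yields both memory bounds, by the usual task of copying a word.

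\begin{lemma}
\label{lem:mem}
For each player $X$ and each $n\geq1$, there is a fixed window game of size
polynomial in $n$, with $4n$ dimensions and window size $6n$, that $X$ wins, but
not with memory less than $2^n$.
\end{lemma}

\begin{proof}
Take $m=2n$ and the alphabet $\{0,1\}$. In the first turn of $\T$, the opponent of
$X$ writes a word $u\in\{0,1\}^n$ and then $X$ writes a word $u'\in\{0,1\}^n$, while
the control state records only the position. Then $\T$ compares the words
deterministically, one bit per turn, and decides in favor of $X$ exactly when
$u=u'$. By Lemma~\ref{lem:circ}, $X$ wins $G(\T)$.

Fix a strategy of $X$ with memory less than $2^n$. If the opponent is \Pone, let him
name $0$ throughout each first turn and never lie. If the opponent is \Ptwo, let
him restart after each lie, and otherwise only when he must. At the start of each
round, the opponent can select a word $u$ that $X$ will not copy in that round.
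Otherwise the $2^n$ words would lead to distinct memory states in the middle of the
first turn. So no computation without lies ends in favor of $X$, and the opponent
wins as in Lemma~\ref{lem:circ}.
\end{proof}

\noindent\textbf{Summary.}
Lemmas~\ref{lem:upper}--\ref{lem:mem} give the following theorem, which
contains~\cite[Thm.~4]{CDRR}.

\begin{theorem}
\label{thm:fix}
Multi-dimension fixed window games are EXPTIME-complete, for arbitrary and for
polynomial window sizes. Exponential memory suffices for both players, and each of
them needs it in general. The lower bounds hold with weights in $\{-1,0,1\}$.
\end{theorem}

\subsection{On direct objectives}
\label{sec:dir}

In all our window constructions, the winning strategies of \Pone{} close every
window in time from position $0$ on, and those of \Ptwo{} defeat even the
non-direct objective. The lower bounds therefore hold for the direct variants
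without change. So does Lemma~\ref{lem:upper}, once the first alarm is made to lead
to a losing sink.

\section{Discussion}

\noindent\textbf{Conclusion.}
Both undecidability proofs rest on three sums that add up to zero. If all three
are non-negative, they vanish, and this gives the zero test for total-payoff. If
all three are bounded below, they are bounded, and this lets a window objective
tell a halting machine from one with unbounded counters.

\smallskip\noindent\textbf{Future work.}
With two dimensions, our encoding holds only one counter. It does not settle
whether total-payoff games or bounded window games are decidable in that case.

\end{document}
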